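# Short proofs of the characterization of XMO and of the compactness of its bilinear commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao, Xue, Yang and Yuan characterized the space XMO by mean oscillations and proved that certain bilinear commutators with XMO symbols are compact on weighted Lebesgue spaces. We give short proofs of both theorems. The first follows by mollifying the function itself, with no dyadic construction. The second follows by approximating the commutator kernel by a step function, with no compactness criterion or extrapolation. As by-products, we weaken the decay hypothesis and prove a converse.

## 1. Statements and background

Cubes $Q\subset\mathbb R^n$ have sides parallel to the axes and side length $\ell(Q)$. We write $f_Q$ for the mean of $f$ over $Q$, and
$$
\mathcal O(f;Q)=\frac1{|Q|}\int_Q|f-f_Q|,\qquad
\|f\|_*=\sup_Q\mathcal O(f;Q),\qquad
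\omega_f(t)=\sup_{\ell(Q)\le t}\mathcal O(f;Q).
$$
Thus $\|\cdot\|_*$ is the BMO seminorm. Put
$$
\begin{aligned}
B_1&=\{b\in C^1\cap \mathrm{BMO}:\ \nabla b(x)\to0\text{ as }|x|\to\infty\},\\
B_\infty&=\{b\in C^\infty\cap \mathrm{BMO}:\ \partial^\alpha b(x)\to0\text{ as }|x|\to\infty,\text{ for all }\alpha\ne0\}.
\end{aligned}
$$
The spaces $\mathrm{X_1MO}$ and $\mathrm{XMO}$ are the closures in BMO of $B_1$ and $B_\infty$, respectively. The space VMO is the closure of the uniformly continuous BMO functions.

**Theorem A.** *For $f\in\mathrm{BMO}(\mathbb R^n)$, the following are equivalent.*

- (i) $f\in\mathrm{X_1MO}$.
- (ii) $\omega_f(t)\to0$ *as $t\to0$, and for every cube $Q$, $\mathcal O(f;Q+x)\to0$ as $|x|\to\infty$.*
- (ii′) $\omega_f(t)\to0$ *as $t\to0$, and for some cube $P$, $\mathcal O(f;P+x)\to0$ as $|x|\to\infty$.*
- (iii) $f\in\mathrm{XMO}$.

*Consequently, $\mathrm{XMO}=\mathrm{X_1MO}\subsetneq\mathrm{VMO}$.*

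For the second theorem, let
$$
\rho=|x-y|+|x-z|,\qquad \Omega=\{(x,y,z)\in\mathbb R^{3n}:\rho>0\}.
$$
For a kernel $L$ on $\Omega$, write
$$
I_L(f,g)(x)=\iint L(x,y,z)f(y)g(z)\,dy\,dz .
$$
A *bilinear Calderón–Zygmund operator* is a bounded bilinear map $T:L^2\times L^2\to L^1$ such that, for $f,g\in L^\infty_c$, we have $T(f,g)=I_K(f,g)$ a.e. outside $\operatorname{supp}f\cap\operatorname{supp}g$. Here $K$ is locally Lipschitz on $\Omega$ and
$$
|K|\le C\rho^{-2n},\qquad |\nabla K|\le C\rho^{-2n-1}. \tag{1}
$$
The choice of initial exponents $(2,2,1)$ is immaterial [GT]. The commutators are
$$
[b,T]_1(f,g)=bT(f,g)-T(bf,g),\qquad [b,T]_2(f,g)=bT(f,g)-T(f,bg).
$$

Let $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. Given weights $w_1,w_2$, put $w=w_1^{p/p_1}w_2^{p/p_2}$. The condition $(w_1,w_2)\in\mathbf A_{\mathbf p}$ means
$$
\sup_Q\; w_Q\,\big(w_1^{1-p_1'}\big)_Q^{p/p_1'}\,\big(w_2^{1-p_2'}\big)_Q^{p/p_2'}<\infty .
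$$
A bilinear map is *compact* if it sends the product of the unit balls to a relatively compact set.

**Theorem B.** *Let $T$ be a bilinear Calderón–Zygmund operator with*
$$
|K|\le C\rho^{-2n-2}\qquad\text{for }\rho>1. \tag{2}
$$
*If $b\in\mathrm{XMO}$ and $(w_1,w_2)\in\mathbf A_{\mathbf p}$, then $[b,T]_1$ and $[b,T]_2$ are compact from $L^{p_1}(w_1)\times L^{p_2}(w_2)$ to $L^p(w)$.*

### Previous work

Torres and Xue [TX] introduced XMO and proved the unweighted case of Theorem B under stronger decay assumptions. Theorem A, without (ii′), and Theorem B are the main results of Tao, Xue, Yang and Yuan [TXYY, Theorems 1.2 and 1.4, Corollary 1.3].

The only proof of Theorem A that I know is the original one. The later papers [TYY] and [FSTY] quote the theorem. Following Uchiyama [U], that proof builds a partition of $\mathbb R^n$ into dyadic cubes that grow towards infinity at a rate depending on $f$. It compares $f$ with the associated step function by a case analysis and then mollifies the step function. It estimates the derivatives of odd order first and obtains those of even order from an interpolation inequality.

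The original proof of Theorem B uses smooth truncations, three auxiliary Calderón–Zygmund kernels and a weighted Fréchet–Kolmogorov theorem. Extrapolation of compactness ([COY], and [HL] for $p>1$) now reduces the weighted statement to the unweighted one. That route requires both the extrapolation theorem and a proof of the unweighted case.

### What is new

1. **A direct proof of Theorem A (Section 2).** The partition is unnecessary, because every sufficiently concentrated mollification of $f$ already lies in $B_\infty$. The hard implication reduces to two estimates and quotes no theorem about BMO or VMO. The proof also shows that one cube suffices in (ii).
2. **A direct proof of Theorem B (Section 3).** For $b\in B_1$, one pointwise kernel estimate gives finite-rank approximations for all exponents and weights at once, including $p\le1$. We quote only two boundedness theorems, both also used in [TXYY].
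3. **Two complements (Section 4).** Any extra power of decay suffices in (2). For an explicit operator, compactness of the commutators characterizes XMO within BMO, which answers the problem in [TXYY, Remark 1.5(iv)].

The individual devices are classical. The approximation estimate in Section 2 is essentially Sarason's [S], and we prove it in full. Using the cancellation of the derivatives of a mollifier is standard; see [FSTY] for its use in Campanato spaces. Approximating kernels by tensor products is also standard; see [LLWW, Lemma 6.2] for a recent use with linear commutators.

## 2. Proof of Theorem A

The implications (iii)⇒(i) and (ii)⇒(ii′) are trivial.

**(i)⇒(ii).** For $g\in B_1$ and any cube $Q$,
$$
\mathcal O(f;Q)\le\|f-g\|_*+\operatorname{diam}(Q)\,\sup_Q|\nabla g|.
$$
The first term can be made arbitrarily small by the choice of $g$. Since $\nabla g$ is bounded and vanishes at infinity, the second term tends to $0$ uniformly as $\ell(Q)\to0$, and also when a fixed cube is translated to infinity.

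**(ii′)⇒(iii).** We may assume that $P$ is centered at $0$. Fix $0<t<\ell(P)$ and a smooth $\varphi\ge0$ with integral $1$, supported in $[-t/2,t/2]^n$. Put $g=\varphi*f\in C^\infty$.

For every $\alpha\neq0$ we have $\int\partial^\alpha\varphi=0$. Hence
$$
|\partial^\alpha g(x)|
=\Big|\int_{P+x}\partial^\alpha\varphi(x-y)\,\big(f(y)-f_{P+x}\big)\,dy\Big|
\le\|\partial^\alpha\varphi\|_\infty\,|P|\;\mathcal O(f;P+x), \tag{3}
$$
which tends to $0$ as $|x|\to\infty$. We claim also that
$$
\|f-g\|_*\le2^{n+2}\,\omega_f(4t). \tag{4}
$$
Together, (3) and (4) give $g\in B_\infty$, and letting $t\to0$ then gives $f\in\mathrm{XMO}$.

To prove (4), write $f-g=\int\varphi(h)\,\Delta_hf\,dh$, where $\Delta_hf=f-f(\cdot-h)$. By Fubini's theorem, it suffices to bound $\mathcal O(\Delta_hf;Q)$ for every cube $Q$ and every $h\in[-t/2,t/2]^n$.

If $\ell(Q)\le t$, then
$$
\mathcal O(\Delta_hf;Q)\le\mathcal O(f;Q)+\mathcal O(f;Q-h)\le2\omega_f(t).
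$$
If $\ell(Q)>t$, cut $Q$ into congruent cubes $R$ with $t\le\ell(R)\le2t$. Both $R$ and $R-h$ lie in the concentric double $2R$, so
$$
\int_R|\Delta_hf|\le2\int_{2R}|f-f_{2R}|\le2^{n+1}|R|\,\omega_f(4t).
$$
Summing over $R$ gives
$$
\mathcal O(\Delta_hf;Q)\le\frac2{|Q|}\int_Q|\Delta_hf|\le2^{n+2}\omega_f(4t).
$$
This proves (4).

**The strict inclusion.** Functions in $B_1$ are Lipschitz, so $\mathrm{X_1MO}\subset\mathrm{VMO}$. The function $f(x)=\sin x_1$ belongs to VMO. It fails (ii), because $\mathcal O(f;Q+2\pi je_1)=\mathcal O(f;Q)>0$ for all integers $j$. ∎

## 3. Proof of Theorem B

In this section, operator norms refer to $L^{p_1}(w_1)\times L^{p_2}(w_2)\to L^p(w)$ with $(w_1,w_2)\in\mathbf A_{\mathbf p}$. We use two results of Lerner, Ombrosi, Pérez, Torres and Trujillo-González [LOPTT, Theorems 3.7 and 3.18].

- **(F1)** The maximal operator $\mathcal M(f,g)(x)=\sup_{Q\ni x}|f|_Q\,|g|_Q$ is bounded.
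- **(F2)** For a bilinear Calderón–Zygmund operator $T$ and $b\in\mathrm{BMO}$, we have $\|[b,T]_i\|\le C\|b\|_*$ for $i=1,2$.

As usual, the commutators are extended by continuity from bounded functions with compact support.

Bounded maps of finite rank are compact. Norm limits of compact maps are compact, by total boundedness. This remains true for $p<1$, where $\|u-v\|_{L^p(w)}^p$ is a complete metric.

**Lemma 1.** *Let $\gamma>0$ and $k=\rho^{-2n}\min(\rho,1/\rho)^\gamma$. Suppose that $L$ is continuous on $\Omega$ and that $\{|L|\ge\varepsilon k\}$ is a compact subset of $\Omega$ for every $\varepsilon>0$. Then $I_L$ is a norm limit of bounded maps of finite rank.*

*Proof.* Where $2^{j-1}<\rho\le2^j$, we have $k\le C2^{-2nj}2^{-\gamma|j|}$, and $y,z$ lie in the cube with center $x$ and side $2^{j+1}$. Summing over $j\in\mathbb Z$ gives
$$
I_k(|f|,|g|)\le C\mathcal M(f,g). \tag{5}
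$$

Fix $\varepsilon>0$. Let $E=\{|L|\ge\varepsilon k\}$, and let $E'\subset\Omega$ be a nonempty compact neighborhood of $E$. Tile $\mathbb R^{3n}$ by congruent half-open cubes. By uniform continuity, we can take them so small that each tile meeting $E$ lies in $E'$, and $L$ varies by at most $\varepsilon\min_{E'}k$ on it.

On each of these finitely many tiles, let $s$ be constant and equal to one of the values of $L$ there. Put $s=0$ elsewhere. Then
$$
|L-s|\le\varepsilon k\quad\text{on }\Omega,
\qquad\text{and}\qquad |s|\le C_\varepsilon k.
$$
By (5) and (F1), $I_s$ is bounded and $\|I_L-I_s\|\le C\varepsilon$. Each tile is a product $Q\times Q'\times Q''$ and contributes a multiple of $\mathbf 1_Q$ to $I_s(f,g)$. So $I_s$ has finite rank. ∎

The next lemma is the familiar kernel formula for a commutator. We include a proof because the definition of $T$ gives it only away from the supports.

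**Lemma 2.** *Let $b$ be Lipschitz and $L=(b(x)-b(y))K$. Then $[b,T]_1(f,g)=I_L(f,g)$ a.e. for $f,g\in L^\infty_c$.*

*Proof.* Since $|L|\le C\rho^{1-2n}$, we have $\iint_{\rho\le r}|L|\,dy\,dz\le Cr$. In particular, $I_L(f,g)$ is well defined.

The difference $D(f,g)=[b,T]_1(f,g)-I_L(f,g)$ vanishes a.e. outside $\operatorname{supp}f\cap\operatorname{supp}g$. By bilinearity, $D(f,g)=D(f\mathbf 1_Q,g\mathbf 1_Q)$ a.e. on any open cube $Q$. Replacing $b$ by $b-b_Q$ does not change $D$, and $|b-b_Q|\le C\ell(Q)$ on $Q$. The $L^2\times L^2\to L^1$ bound for $T$ and the integral bound for $L$ therefore give
$$
\int_Q|D(f,g)|\le C\ell(Q)\,|Q|\,\|f\|_\infty\|g\|_\infty .
$$
By Lebesgue differentiation, $D(f,g)=0$ a.e. ∎

**Proof of Theorem B.** By symmetry we treat only $[b,T]_1$, and by (F2) we may assume $b\in B_1$. By Lemma 2, it suffices to check that $L=(b(x)-b(y))K$ satisfies the hypothesis of Lemma 1 with $\gamma=1/2$.

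The mean value theorem, (1) and (2) give
$$
\frac{|L|}{k}\le C\min(\rho,1/\rho)^{1/2}\sup_{|\xi-x|\le\rho}|\nabla b(\xi)|. \tag{6}
$$
Consider $E=\{|L|\ge\varepsilon k\}$, which is closed in $\Omega$. Since $\nabla b$ is bounded, (6) forces $1/N\le\rho\le N$ on $E$ for some $N$. Since $\nabla b$ vanishes at infinity, (6) then forces $x$, and hence $y$ and $z$, to be bounded on $E$. Thus $E$ is compact. ∎

## 4. Two complements

This section is not needed for Theorems A and B.

### 4.1. Any extra power of decay suffices

**Proposition C.** *Theorem B remains true if (2) is replaced by $|K|\le C\rho^{-2n-\delta}$ for $\rho>1$, where $\delta>0$ is arbitrary.*

*Proof.* A Lipschitz function $b\in\mathrm{BMO}$ satisfies
$$
|b(x)-b(y)|\le C_b\log(2+|x-y|). \tag{7}
$$
Indeed, $b(x)$ and $b(y)$ differ by at most a constant from the means of $b$ over the unit cubes centered at $x$ and $y$. Doubling a cube changes the mean by at most $2^n\|b\|_*$. After $O(\log(2+|x-y|))$ doublings, the two cubes lie in a common cube of comparable size, so their means differ by at most $C\|b\|_*$.

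We may assume $\delta\le1$. Repeat the proof of Theorem B with $\gamma=\delta/2$. Now
$$
\frac{|L|}k\le C\rho^{1/2}\quad(\rho\le1),\qquad
\frac{|L|}k\le C\rho^{-\delta/2}\log(2+\rho)\quad(\rho>1).
$$
So again $1/N\le\rho\le N$ on $E$. In that range, $|L|/k\le C_N\sup_{|\xi-x|\le N}|\nabla b(\xi)|$, so $E$ is compact. ∎

### 4.2. A converse

In [TXYY, Remark 1.5(iv)] the authors ask for operators satisfying (1) and (2) whose commutators are compact if and only if $b\in\mathrm{XMO}$.

One must assume $b\in\mathrm{BMO}$ here. After the reduction by (F2), the proof of Theorem B uses only that $b\in C^1$ and that $\nabla b$ vanishes at infinity. It therefore applies to $b=(1+|x|^2)^{1/4}$, which is not in BMO by (7).

Let $T_0$ be the bilinear Fourier multiplier with symbol $-i\xi_1(1+|\xi|^2+|\eta|^2)^{-1/2}$, where $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. It is a bilinear Calderón–Zygmund operator by the Coifman–Meyer theorem (see [GT]). Writing $(1+\lambda)^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-t-t\lambda}t^{-1/2}dt$ and using the heat kernel on $\mathbb R^{2n}$, we find
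$$
K(x,y,z)=c_n\,\frac{u_1}{|u|^{2n+1}}\int_0^\infty e^{-s|u|^2-1/(4s)}\,s^{-n-3/2}\,ds,
\qquad u=(x-y,x-z), \tag{8}
$$
with $c_n>0$. The integral is positive and decreasing in $|u|$. It decays exponentially, since $s|u|^2+1/(8s)\ge|u|/\sqrt2$. Thus (2) holds.

**Theorem D.** *Let $b\in\mathrm{BMO}$, $i\in\{1,2\}$, $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. Then $[b,T_0]_i:L^{p_1}\times L^{p_2}\to L^p$ is compact if and only if $b\in\mathrm{XMO}$.*

*Proof.* Sufficiency is Theorem B. For necessity we verify (ii′) by the median method of [LOR] and [H].

Let $\mathcal K$ be the image of the product of the unit balls, and put $\tau(Q)=\sup_{F\in\mathcal K}\|F\mathbf 1_Q\|_p$. Since $\mathcal K$ is totally bounded, $\tau(Q)\to0$ uniformly as $\ell(Q)\to0$, and also when a fixed cube is translated to infinity.

Let $\ell(Q)\le1$ and $Q'=Q-2\ell(Q)e_1$. By (8), $K\ge c|Q|^{-2}$ on $Q\times Q'\times Q'$. Let $\beta$ be the real or the imaginary part of $b$, and let $m$ be a median of $\beta$ on $Q'$. The sets
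$$
A_\pm=\{y\in Q':\ \pm(m-\beta(y))\ge0\}
$$
have measure at least $|Q|/2$. Put $F_\pm=[b,T_0]_1(\mathbf 1_{A_\pm},\mathbf 1_{Q'})$ if $i=1$, and $F_\pm=[b,T_0]_2(\mathbf 1_{Q'},\mathbf 1_{A_\pm})$ if $i=2$. Then $|Q|^{-1/p}F_\pm\in\mathcal K$. On $Q$ these functions are given by the kernel formula, because $Q$ and $Q'$ are separated and $b\in L^2_{\rm loc}$.

If $x\in Q$ and $\pm(\beta(x)-m)\ge0$, then $\pm(\beta(x)-\beta(y))\ge|\beta(x)-m|$ for all $y\in A_\pm$. Since $K$ is real, it follows that
$$
|\beta-m|\le C(|F_+|+|F_-|)\quad\text{a.e. on }Q.
$$

Consider $G(x,x')=\beta(x)-\beta(x')$ on $Q\times Q$ with normalized measure. The last inequality gives $\|G\|_p\le C\tau(Q)$. The John–Nirenberg inequality gives $\|G\|_2\le C\|b\|_*$. By Hölder's inequality,
$$
\mathcal O(\beta;Q)\le\|G\|_1\le C\,\tau(Q)^\theta\,\|b\|_*^{1-\theta},
$$
where $\theta=1$ if $p\ge1$, and $\theta=p/(2-p)$ if $p<1$. Hence $b$ satisfies (ii′) with $P$ a unit cube, and $b\in\mathrm{XMO}$ by Theorem A. ∎
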